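\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem*{mainTheorem}{Main Theorem}
\newtheorem*{co1}{Corollary 1}
\newtheorem*{co2}{Corollary 2}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{notation}[prop]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Instability of rotation domains for conservative H\'enon maps of $\C^{2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in every holomorphic family of complex H\'enon maps whose Jacobian is not constant, a generic volume preserving map has no rotation domain. As a consequence, in each degree $d\ge 2$, the set of points with bounded forward orbit has empty interior for a generic conservative H\'enon map. The main case is that of rotation domains without periodic points, which we rule out by moving the Jacobian off the unit circle. No arithmetic condition is imposed on the rotation numbers.
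\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

In one complex variable, the Fatou components on which a rational map is conjugate to a rotation are fragile. Cremer showed in \cite{Cr} that a fixed point whose multiplier is a generic point of the unit circle is not the centre of a Siegel disk. A Herman ring has no centre, so there is no multiplier to perturb. Ma\~n\'e proved in \cite{Ma} that Herman rings are nevertheless unstable under perturbation.
\medskip

In dimension 2, a \emph{H\'enon map} is a finite composition of maps
$$(z_1,z_2)\mapsto (p(z_1)-bz_2,\,z_1),\qquad \deg p\ge 2,\quad b\neq 0 .$$
By \cite{FM}, every polynomial automorphism of $\C^2$ with positive entropy is conjugate to such a map. We denote by $K^{+}$ and $K^-$ the sets of points with bounded forward and backward orbit, and we put $K=K^+\cap K^-$. The map is \emph{conservative} if its Jacobian has modulus 1. In this case $K^+$, $K^-$ and $K$ have the same interior. The components of this interior are called \emph{rotation domains}, since an iterate of the map generates a torus action on each of them (see \cite{BS2,FS92} and the survey \cite{B2}). Some of them are Siegel domains around a periodic point. Bedford asked in \cite{B1} whether there are also rotation domains homeomorphic to the product of a disk and an annulus. Krikorian proved in \cite{Kr} that these \emph{exotic} domains, which contain no periodic point, occur already in degree 2.
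\medskip

Forn\ae ss and Sibony proved in \cite{FS97} that for a generic volume preserving \emph{holomorphic} automorphism of $\C^k$, the set of points with bounded orbit has empty interior. Arosio and L\'arusson extended this to a large class of Stein manifolds in \cite{AL}. These proofs destroy a rotation domain by approximating a vector field defined on it by entire ones. This gives no bound on the degree of the perturbation, and so no information on a family with finitely many parameters. To our knowledge, the corresponding question for H\'enon maps was open, even in the quadratic family. The obstacle is that an exotic domain might persist, with a constant rotation number, when the parameters move.
\medskip

Potential theory in the parameter was introduced in small divisor problems by Il'yashenko \cite{Il} and developed by P\'erez-Marco \cite{PM}. It allows one to carry the convergence of a linearizing series from some parameters to others. The last step of our proof follows this idea. Their arguments apply to formal series at a fixed point, whose coefficients are explicit functions of the parameter. An exotic domain provides no such series.

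\subsection{Results and outline}

A \emph{holomorphic family} of H\'enon maps is a family of compositions as above in which the degrees of the factors are fixed and the coefficients depend holomorphically on the parameter. We prove the following.

\begin{mainTheorem}
Let $(f_\lambda)_{\lambda\in\Lambda}$ be a holomorphic family of H\'enon maps parametrized by a connected complex manifold. Suppose that the Jacobian $b(\lambda)$ is not constant, and let $\Lambda_1=\{\lambda: |b(\lambda)|=1\}$. Then the set of $\lambda\in\Lambda_1$ such that $f_\lambda$ has a rotation domain is meagre in $\Lambda_1$.
\end{mainTheorem}

\begin{co1}
For all $d_1,\dots,d_k\ge2$, in the space of conservative H\'enon maps with factors of degrees $d_1,\dots,d_k$, there is a dense $G_\delta$ set of maps for which $K^+$ and $K^-$ have empty interior.
\end{co1}

\begin{co2}
For every polynomial $p$ of degree at least $2$, there is a dense $G_\delta$ set of $b$ in the unit circle such that $(z_1,z_2)\mapsto(p(z_1)-bz_2,z_1)$ has no rotation domain.
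\end{co2}

One cannot replace ``meagre'' by ``of measure zero''. Indeed, fix a Diophantine multiplier $\lambda_0$ of modulus 1 and consider $(z_1,z_2)\mapsto((\lambda_0+\lambda)z_1+z_1^2-\lambda_0\lambda z_2,z_1)$. By Siegel's theorem, the origin lies in a rotation domain for almost every $\lambda$ in the unit circle. Some assumption on the family is also needed, since a Diophantine Siegel point persists as long as its multipliers are kept fixed. Our method says nothing about families with constant Jacobian, such as the symplectic family $b=1$.
\medskip

The proof goes as follows. Suppose that a rotation domain persists for all $t$ in a real interval, where the Jacobian of $f_t$ is $e^{it}$. A rational rotation number would produce a curve of periodic points. This leaves only one case: there is an invariant annulus near which $f_t$ is conjugate to
\begin{equation}\label{model}
R_t:(\theta,h)\mapsto(\theta+\alpha,\,e^{it}h),
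\end{equation}
with $\alpha$ independent of $t$. The disks $\{\theta=\mathrm{const}\}$ are contracted by $R_t$ when $\im t>0$ and by $R_t^{-1}$ when $\im t<0$. For such $t$ one expects them to extend to entire curves, like stable manifolds. If they depended holomorphically on $t$, Hartogs' lemma would give entire curves for real $t$ as well. These would lie in the compact set $K$, which is absurd.
\medskip

However, the conjugacy is given only for real $t$, with no regularity in $t$, and $\alpha$ may be a Liouville number. We prove an approximate form of holomorphic dependence. On suitable disks of radius $r$ in the parameter plane, we construct a holomorphic angle which $f_t$ translates by $\alpha$ up to an error $\exp(-e^{M/r})$, with $M$ arbitrarily large. This is enough to compensate the growth $\exp(Cd^n)$ of the iterates for $n$ of order $1/r$. The angle is obtained from weighted Birkhoff averages, whose fast convergence on quasiperiodic orbits is well known (see \cite{DY}).
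\medskip

In Section 2, we reduce the problem to the situation of Eq.~\eqref{model}. In Section 3, we show that for complex $t$ the orbits stay near the annulus for an exponentially long time. In Section 4, we construct the approximate angle. In Section 5, we derive a contradiction from it, and in Section 6 we prove the Main Theorem and its corollaries. Appendix A contains the construction of linear coordinates in a rotation domain.

\section{Preliminaries}

\subsection{Classical results}

\begin{notation}
We denote by $\D(a,r)$ the open disk of centre $a$ and radius $r$. For $a\in\R$, we put $H^{\pm}(a,r)=\{|t-a|\le r,\ \pm\im t\ge0\}$. For $\omega\in\R$, we denote by $\langle\omega\rangle$ the distance from $\omega$ to $2\pi\Z$. The Lebesgue measure of $\mathcal B\subset\R$ is $|\mathcal B|$.
\end{notation}

The following facts can be found in \cite{FM,BS1,BS2,FS92}. The last assertion relies on \cite{BBD}.

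\begin{prop}\label{classical}
Let $f$ be a H\'enon map of degree $d$.
\begin{enumerate}
\item There are continuous plurisubharmonic functions $G^\pm\ge0$ such that $G^\pm\circ f^{\pm1}=d\,G^\pm$, $K^\pm=\{G^\pm=0\}$ and $\max(G^+,G^-)=\log^+\|z\|+O(1)$.
\item We have $\log^+\|f^{\pm n}(z)\|\le d^n(\log^+\|z\|+C)$ for $n\ge0$. In a holomorphic family, $C$ and $K$ are locally uniformly bounded.
\item Each iterate $f^n$, $n\ge1$, has finitely many fixed points.
\item If $f$ is conservative, then $K^+$, $K^-$ and $K$ have the same interior, and every component $\Omega$ of this interior is periodic. The iterates of $f$ preserving $\Omega$ generate a relatively compact subgroup of $\mathrm{Aut}(\Omega)$. The identity component of its closure is a torus of dimension $1$ or $2$. If the dimension is $2$, then $\Omega$ is equivariantly biholomorphic to a Reinhardt domain.
\end{enumerate}
\end{prop}

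We will use the two constants theorem in the following form.

\begin{lemma}\label{two}
Let $F$ be continuous on $H=H^\pm(a,r)$ and holomorphic in its interior. Suppose that $\|F\|\le M$ on $H$, and that $\|F\|\le m\le M$ on $[a-r,a+r]\setminus\mathcal B$, where $\mathcal B$ is a finite union of intervals. If $t\in H$ and
$$\frac{2|t-a|}{r}+\frac{|\mathcal B|}{\mathrm{dist}(t,\mathcal B)}\le\omega\le1,$$
then $\|F(t)\|\le m^{1-\omega}M^{\omega}$.
\end{lemma}

\begin{proof}
The harmonic measure of the semicircle at $t$ is at most $\frac4\pi\arctan(|t-a|/r)$. That of $\mathcal B$ is at most its harmonic measure in the half-plane, where the Poisson kernel at $s\in\R$ is bounded by $1/|t-s|$.
\end{proof}

\subsection{Local models}

\begin{notation}
For $s>0$ we put
$$D_s=\{(\theta,h)\in(\C/2\pi\Z)\times\C:\ |\im\theta|<s,\ |h|<s\}.$$
We use the maximum norm on $D_s$ and on $\D(0,s)^2$, and the Euclidean norm in the dynamical plane $\C^2$.
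\end{notation}

\begin{df}
Let $f$ be a conservative H\'enon map with Jacobian $b$. A \emph{model of size $s$} for $f$ is an injective holomorphic map $\phi$ of one of the following two types, where $\alpha,\alpha'$ are real.
\begin{enumerate}
\item \emph{Siegel type}: $\phi:\D(0,s)^2\to\C^2$ has Jacobian 1 at the origin, and $f\circ\phi(z,w)=\phi(e^{i\alpha}z,e^{i\alpha'}w)$.
\item \emph{Ring type}: $\phi:D_s\to\C^2$ satisfies $\phi^*(dz_1\wedge dz_2)=d\theta\wedge dh$, and $f\circ\phi(\theta,h)=\phi(\theta+\alpha,bh)$.
\end{enumerate}
We call $\alpha$, and $\alpha'$ in the first case, the \emph{angles} of the model.
\end{df}

The next proposition is proved in Appendix A.

\begin{prop}\label{exist}
If a conservative H\'enon map has a rotation domain, then one of its iterates has a model.
\end{prop}

\begin{lemma}\label{compact}
In a holomorphic family, fix a size, a type, and a compact set of conservative parameters. Then the set of pairs $(\lambda,\phi)$, where $\lambda$ is in this set and $\phi$ is a model for $f_\lambda$ of this size and type, is compact for locally uniform convergence.
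\end{lemma}

\begin{proof}
A model takes its values in $K$, so Montel's theorem applies. After extracting a subsequence, the angles converge modulo $2\pi$. The normalization of the Jacobian passes to the limit, so the limit is injective by Hurwitz's theorem.
\end{proof}

\subsection{Choice of an interval of parameters}

\begin{df}
Let $(f_t)$ be a holomorphic family of H\'enon maps defined near a compact interval $I_0\subset\R$ of positive length, such that $f_t$ has Jacobian $e^{it}$. We say that it is \emph{persistent} if the maps $f_t$, $t\in I_0$, all have a model of the same size and type.
\end{df}

Our goal is to show that there is no persistent family. \textbf{Until the end of Section 5, we suppose that there is one.} We denote its degree by $d$. We may suppose that $|I_0|\le1$ and that the size is $100\sigma$ with $\sigma\le1/100$. We fix $B$ such that $K(f_t)\subset\{\|z\|\le B\}$ for $t\in I_0$.

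By Lemma \ref{compact}, there is a constant $C$ with the following property for all these models $\phi$. The map $\phi$ is $C$-Lipschitz on $D_{70\sigma}$, and every point at distance $\delta\le1/C$ from $\phi(x)$, with $x\in D_{60\sigma}$, is of the form $\phi(x')$ with $\|x'-x\|\le C\delta$. The same holds with bidisks for the Siegel type. Up to Notation \ref{fixmu}, the constants $C,c>0$ depend only on the family and on $\sigma$.

\begin{prop}\label{interval}
The models are of ring type. Moreover, for every small $\mu>0$, there are an interval $I\subset I_0$ of positive length, a number $\alpha\notin2\pi\mathbb Q$, models $\phi_t$ for $f_t$ ($t\in I$), and one of these models $\phi$, such that for every $t\in I$:
\begin{enumerate}
\item $\psi_t=\phi^{-1}\circ\phi_t$ and $\psi_t^{-1}$ are defined and $\mu$-close to the identity on $D_{60\sigma}$,
\item the angle of $\phi_t$ is $\alpha$.
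\end{enumerate}
\end{prop}

\begin{proof}
We cover the compact set of pairs $(t,\phi)$ by finitely many compact sets, on each of which two models differ by at most $\mu/C$ on $D_{70\sigma}$ (or on the corresponding bidisk). Their projections are closed and cover $I_0$, so one of them contains an interval $I$. We choose the $\phi_t$ in this piece. This gives item 1, for either type.

Let $R_t$ be the rotation attached to $\phi_t$. It is an isometry, so $\phi^{-1}f_t^n\phi=\psi_tR_t^n\psi_t^{-1}$ is $2\mu$-close to $R_t^n$ for every $n$. For fixed $n$, the left-hand side is continuous in $t$. Let $\alpha(t)$ be one of the angles, and let $a$ be a limit point of $\alpha(t')-\alpha(t)$ modulo $2\pi$ as $t'\to t$. Evaluating at the point $(\sigma,\sigma)$, we get $|e^{ina}-1|\le4\mu/\sigma\le1$ for all $n$, hence $a\in2\pi\Z$. So the angles are continuous modulo $2\pi$.

An angle in $2\pi\mathbb Q$ would give a curve of fixed points for an iterate, which is excluded by Proposition \ref{classical}. Hence the angles are constant modulo $2\pi$. For the Siegel type, this contradicts $e^{i(\alpha+\alpha')}=e^{it}$.
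\end{proof}

We do not claim any regularity of $t\mapsto\phi_t$.

\begin{notation}
For complex $t$, we define $R_t$ by Eq.~\eqref{model}, and we put $g_t^n=\phi^{-1}\circ f_t^n\circ\phi$ wherever this makes sense. We put
$$u_n(t,x)=\theta(g_t^nx)-\theta(x)-n\alpha .$$
This will only be used when it has a representative of modulus less than 1, and $u_n$ denotes this representative. Thus $u_n(t,g_tx)=u_{n+1}(t,x)-u_1(t,x)$.
\end{notation}

For $t\in I$ and $n\in\Z$, we have $g_t^n=\psi_tR_t^n\psi_t^{-1}$, so
\begin{equation}\label{real}
\|g_t^n-R_t^n\|\le2\mu\quad\text{on }D_{50\sigma}.
\end{equation}
We write the first coordinate of $\psi_t$ as $\theta+\sum v_{k,m}(t)e^{ik\theta}h^m$, where $k\in\Z$ and $m\ge0$. For $x\in D_{3\sigma}$, we put $(\theta',h')=\psi_t^{-1}(x)$ and $a_{k,m}(t,x)=v_{k,m}(t)e^{ik\theta'}h'^m$. By the Cauchy inequalities on $D_{60\sigma}$, we get for $t\in I$ and $x\in D_{3\sigma}$:
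\begin{equation}\label{expansion}
u_n=\sum_{k,m}a_{k,m}\big(e^{in(k\alpha+mt)}-1\big),\qquad |a_{k,m}|\le\mu\,e^{-\sigma|k|}10^{-m}.
\end{equation}
In particular, the sum of the $|a_{k,m}|$ over $\max(|k|,m)>L$ is at most $Ce^{-\sigma L/2}$.

\subsection{Choice of the weights}

\begin{notation}\label{weights}
Given integers $\nu,\ell\ge1$, we define weights $w_n\ge0$ by
$$w(z)=\sum_nw_nz^n=\Big(\frac{1+z+\dots+z^{\ell-1}}{\ell}\Big)^{\nu}.$$
\end{notation}

They vanish outside $0\le n<\nu\ell$, their sum is 1, and $\sum|w_n-w_{n-1}|\le2/\ell$. For real $\omega$ we have $|w(e^{i\omega})|\le\min\big(1,(\pi/\ell\langle\omega\rangle)^\nu\big)$. Since $\pi/10<1/e$, this gives:
\begin{equation}\label{filter}
\langle\omega\rangle\ge\frac{10}{\ell}\quad\Longrightarrow\quad|w(e^{i\omega})|\le e^{-\nu}\ \text{ and }\ |(e^{i\omega}-1)\,w(e^{i\omega})|\le\frac{10}{\ell}e^{-\nu}.
\end{equation}

\section{Stability for complex parameters}

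In this section, we follow forward orbits when $\im t\ge0$ and backward orbits when $\im t\le0$. The two cases are symmetric, and we write the proofs for the first one.

\subsection{Preparatory lemmas}

\begin{lemma}\label{short}
There is $c_0>0$, independent of $\mu$, such that if $\re t\in I$, $n\in\Z\setminus\{0\}$ and $|n\im t|\le c_0$, then $g_t^n$ is defined on $D_{10\sigma}$ and $\|g_t^n-R_{\re t}^n\|\le\sigma/2$ there.
\end{lemma}

\begin{proof}
Let $a=\re t$. On $D_{20\sigma}$, the map $\phi_a^{-1}f_t^{\pm1}\phi_a$ is $C|\im t|$-close to the isometry $R_a^{\pm1}$. After $|n|$ steps the error is at most $Cc_0$. Changing the chart from $\phi_a$ to $\phi$ adds at most $2\mu$.
\end{proof}

The next lemma shows that a mere bound on an iterate forces it to be close to the linear model, on a larger domain. Its proof is Bernstein's classical argument for separate analyticity.

\begin{lemma}\label{improve}
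Let $[a-r,a+r]\subset I$ and $\pm n\ge0$. Suppose that $\|f_t^n\circ\phi\|\le B$ on $H^\pm(a,r)\times D_\sigma$. Then $g_t^n$ is defined on $H^\pm(a,r/20)\times D_{10\sigma}$, and there $\|g_t^n-R_t^n\|\le\eta$, where $\eta=C\mu^{9/10}$.
\end{lemma}

\begin{proof}
Since $n\im t\ge0$, the map $R_t^n$ sends each $D_s$ into itself. We expand
$$f_t^n\circ\phi-\phi\circ R_t^n=\sum\Delta_{k,m}(t)e^{ik\theta}h^m .$$
By assumption, $\|\Delta_{k,m}\|\le2Be^{-\sigma|k|}\sigma^{-m}$ on the half-disk. By Eq.~\eqref{real}, $\|\Delta_{k,m}\|\le C\mu e^{-50\sigma|k|}(50\sigma)^{-m}$ on its diameter. Lemma \ref{two} with $\omega=1/10$ gives
$$\|\Delta_{k,m}\|\le C\mu^{9/10}e^{-45\sigma|k|}(30\sigma)^{-m}\quad\text{on }H^\pm(a,r/20).$$
Summing the series on $D_{10\sigma}$ and applying $\phi^{-1}$, we get the result.
\end{proof}

\begin{notation}\label{fixmu}
We now fix $\mu$ so small that $\eta\le\sigma/100$, $\eta\le\sigma(1-e^{-c_0/40})$, and the sum of the bounds on $|a_{k,m}|$ in Eq.~\eqref{expansion} is at most $\eta$. This fixes $I$, $\alpha$ and $\phi$. By the Borel--Cantelli lemma, we can fix $t_*$ in the interior of $I$ and $\gamma>0$ such that
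\begin{equation}\label{dioph}
\langle k\alpha+mt_*\rangle\ge\gamma(|k|+m)^{-3}\quad\text{for all }k\in\Z,\ m\ge1 .
\end{equation}
We fix $0<\eps_0\le c_0/40$ with $[t_*-30\eps_0,t_*+30\eps_0]\subset I$. From now on, $C$ and $c$ may depend on all these choices.
\end{notation}

\begin{corollary}\label{contract}
Let $t\in H^\pm(t_*,\eps_0)$ be non-real. There is $n_0\ge1$ such that for every $x\in D_{10\sigma}$ with $|h(x)|\le\sigma$, we have $|h(g_t^{\pm n}x)|\le\sigma+\eta$ for $0\le n\le n_0$, and $|h(g_t^{\pm n_0}x)|\le\sigma$.
\end{corollary}

\begin{proof}
Let $y=|\im t|$ and $n_0=\lfloor c_0/20y\rfloor$, so that $n_0y\ge c_0/40$. By Lemma \ref{short}, we can apply Lemma \ref{improve} on $H^\pm(\re t,20y)$ for $0\le n\le n_0$. This gives $|h(g_t^{\pm n}x)|\le e^{-ny}\sigma+\eta$.
\end{proof}

\subsection{Extending the time of stability}

\begin{df}
For $N>0$, we denote by $\eps(N)$ the largest $r\le\eps_0$ such that $\|f_t^n\circ\phi\|\le B$ on $D_\sigma$ whenever $|t-t_*|\le r$, $|n|\le N$ and $n\im t\ge0$.
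\end{df}

The function $\eps$ is non-increasing, and $\eps(N)\ge c/N$ for $N\ge1$ by Lemma \ref{short}. The following proposition allows us to increase $N$ a lot while losing little on $\eps(N)$.

\begin{prop}\label{step}
Let $\nu\ge1$, $L$ and $\ell\ge L^{12}$ be integers, with $L$ large enough, and let $1/L\le\beta\le1/2$. Put
$$E=\frac{e^{-\nu}}{\ell}+e^{-\sigma L/2}+\sum_{0<|k|\le L,\ \langle k\alpha\rangle<10/\ell}e^{-\sigma|k|}\langle k\alpha\rangle .$$
Then $\eps\big(c\,\ell^{\beta}E^{\beta-1}\big)\ge c\,\beta\,\eps(\nu\ell)$.
\end{prop}

\begin{proof}
Let $r=\eps(\nu\ell)/20$. By Lemma \ref{improve}, we have $|u_n|\le\eta$ on $H^+(t_*,r)\times D_{10\sigma}$ for $0\le n\le\nu\ell$. On this set we define $\Theta=\theta+\sum w_nu_n$, so that $|\Theta-\theta|\le\eta$. For $x\in D_{3\sigma}$, we have
$$\mathcal E(t,x):=\Theta(t,g_tx)-\Theta(t,x)-\alpha=\sum_nw_n\big(u_{n+1}-u_n\big)(t,x).$$
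Summation by parts gives $|\mathcal E|\le1/\ell$.

Let $\mathcal B$ be the set of $t\in I$ such that $\langle k\alpha+mt\rangle<10/\ell$ for some $|k|\le L$ and $1\le m\le L$. It is a union of at most $CL^3$ intervals, and $|\mathcal B|\le CL^2/\ell$. For real $t$, Eq.~\eqref{expansion} gives
$$\mathcal E=\sum a_{k,m}\,(e^{i(k\alpha+mt)}-1)\,w(e^{i(k\alpha+mt)}).$$
By Eq.~\eqref{filter}, $|\mathcal E|\le CE$ for real $t\notin\mathcal B$.

We now choose a radius $r'\in[\beta r/4,\beta r/2]$. By Eq.~\eqref{dioph}, the distance from $t_*$ to $\mathcal B$ is at least $cL^{-4}$. If $r<cL^{-4}$, then $\mathcal B$ misses $[t_*-r,t_*+r]$, so we may ignore it and take any $r'$. Otherwise $\beta r\ge cL^{-5}$, and we can choose $r'$ at distance at least $cL^{-8}$ from the set $\{|s-t_*|:s\in\mathcal B\}$. Then on the circle $|t-t_*|=r'$ we have $|\mathcal B|/\mathrm{dist}(t,\mathcal B)\le CL^{10}/\ell\le1/L$. In both cases Lemma \ref{two} applies with $\omega=\beta+1/L$. Since $E\ell\ge e^{-L}$, it gives
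$$|\mathcal E(t,x)|\le C\ell^{-\beta}E^{1-\beta}\quad\text{for }|t-t_*|=r',\ \im t>0,\ x\in D_{3\sigma}.$$
(If $CE\ge1/\ell$, this follows directly from $|\mathcal E|\le1/\ell$.)

Fix such a $t$, a point $x\in D_\sigma$, and let $N=\sigma\,\ell^\beta E^{\beta-1}/C$ with the constant $C$ of the last estimate. We show by induction that $x_n=g_t^nx$ lies in $D_{3\sigma}$ for $0\le n\le N$. Suppose that this holds up to $n-1$. Then $x_n\in D_{10\sigma}$ is defined, and
$$|\im\theta(x_n)|\le|\im\theta(x)|+2\eta+\sum_{j<n}|\mathcal E(t,x_j)|<3\sigma .$$
Applying Corollary \ref{contract} to the successive points $x_0,x_{n_0},x_{2n_0},\dots$, we also get $|h(x_n)|\le\sigma+\eta$. This completes the induction.

Hence $\|f_t^n\phi(x)\|\le B$ on the semicircle of radius $r'$ for $0\le n\le N$. The same holds on the diameter by Eq.~\eqref{real}, and so on $H^+(t_*,r')$ by the maximum principle. Therefore $\eps(N)\ge\beta r/4$.
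\end{proof}

\subsection{Choice of a scale}

\begin{prop}\label{scale}
There is a sequence of integers $Q\to\infty$, and for each of them a real number $\alpha^*$, such that:
\begin{enumerate}
\item $\eps(Q^8)\log Q\to\infty$,
\item $|\alpha-\alpha^*|\le e^{-Q}$,
\item for $|k|<Q$, either $\langle k\alpha^*\rangle=0$ or $\langle k\alpha^*\rangle\ge1/Q$.
\end{enumerate}
\end{prop}

\begin{proof}
By a \emph{denominator} we mean the denominator of a convergent of $\alpha/2\pi$. All denominators below are large. If $q<q'$ are consecutive denominators, then:
\begin{itemize}
\item $\langle q\alpha\rangle\le2\pi/q'$,
\item $\langle k\alpha\rangle\ge\pi/q'$ for $0<|k|<q'$,
\item $\langle k\alpha\rangle\ge\pi/q$ if $|k|\le q'/2$ and $q$ does not divide $k$.
\end{itemize}
\smallskip

\emph{Step 1: two estimates.} Put $\kappa=\sigma/5$. We apply Proposition \ref{step} with $L=\nu=q-1$, $\ell=q^{12}$ and $\beta=1/2$. The sum in the definition of $E$ is empty, so
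\begin{equation}\label{one}
\eps(e^{\kappa q})\ge c\,\eps(q^{13}).
\end{equation}
If $q\le L\le q'/2$, $\nu=L$ and $\ell=L^{12}$, then only multiples of $q$ occur in the sum, so
\begin{equation}\label{window}
E\le C\big(e^{-\sigma L/2}+e^{-\sigma q}/q'\big).
\end{equation}
We take $L=q^{15}$ and $\beta=1/2$. Since $L^{13}\le e^{\kappa q}$, Eq.~\eqref{one} gives
\begin{equation}\label{twoo}
\eps\big(\min(e^{\kappa q^{15}},\sqrt{q'})\big)\ge c\,\eps(q^{13})\quad\text{if }q'\ge2q^{15}.
\end{equation}

\emph{Step 2: very large gaps.} Suppose that $\log\log q'\ge q^{14}$ for infinitely many pairs $q<q'$. We take $Q=\lfloor\exp(q^{14})\rfloor$, and for $\alpha^*/2\pi$ the convergent with denominator $q$. Items 2 and 3 hold since $q\le Q$ and $q'\ge e^Q$. By Eq.~\eqref{twoo}, $\eps(Q^8)\ge cq^{-13}$, which gives item 1. So we may suppose from now on that $\log\log q'\le q^{14}$ for all large pairs.
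\smallskip

\emph{Step 3: crossing a gap.} We claim that
\begin{equation}\label{pass}
\eps(q'^{13})\ge c\,\frac{q}{q+\log q'}\,\eps(q^{13}).
\end{equation}
If $q'^{13}\le e^{\kappa q}$, this follows from Eq.~\eqref{one}. Otherwise $\log q'\ge\kappa q/13$. We then put $L=\lceil(\log q')^2\rceil$, so that $q\le L\le q'/2$ and $\log L\le3q^{14}$. By Eq.~\eqref{twoo}, $\eps(L^{13})\ge c\,\eps(q^{13})$. We apply Proposition \ref{step} three times with this $L$.

First, take $\nu=L$, $\ell=L^{12}$ and $\beta=\sigma q/4(q+\log q')$. By Eq.~\eqref{window}, $E\le Ce^{-\sigma q}/q'$. Hence $E^{\beta-1}\ge cq'e^{3\sigma q/4}$, and
$$\eps(4q'q^{15})\ge c\,\beta\,\eps(L^{13}).$$
Next, take $\ell=4q'$ and $\beta=1/2$. The sum in $E$ is now empty, so
$$\ell^{1/2}E^{-1/2}\ge c\min\big(\ell e^{\nu/2},e^{\sigma L/4}\big).$$
With $\nu=q^{15}$, this gives $\eps(4q'L)\ge c\,\eps(4q'q^{15})$. With $\nu=L$, it gives $\eps(q'^{13})\ge c\,\eps(4q'L)$. This proves Eq.~\eqref{pass}.
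\smallskip

\emph{Step 4: conclusion.} Given a denominator $q_0$, let $q_1$ be the smallest denominator with $q_1^{13}>e^{\kappa q_0}$. The previous denominator $q$ satisfies $q\ge q_0$ and $q^{13}\le e^{\kappa q_0}$. By Eq.~\eqref{one} and Eq.~\eqref{pass}, and since $\log q_1\ge cq_0$, we get
$$\eps(q_1^{13})\log q_1\ge c\,q_0\,\eps(q_0^{13}).$$
As $\eps(q_0^{13})\ge cq_0^{-13}$, this implies $\eps(q_1^{13})\ge c(\log q_1)^{-13}$. Now let $q_2$ be obtained from $q_1$ in the same way. Then
$$\eps(q_2^{13})\log q_2\ge c\,q_1(\log q_1)^{-13},$$
which tends to infinity with $q_0$. We take $Q=q_2$ and $\alpha^*=\alpha$.
\end{proof}

\section{Construction of an approximate angle}

In this section, $Q$ is a large integer of the sequence given by Proposition \ref{scale}. The constants do not depend on $Q$.

\subsection{Crossing a resonance}

\begin{notation}
We put $L=\lfloor\sqrt Q/2\rfloor$ and $J=\lfloor L^{1/3}\rfloor$. Let $\mathcal A_0$ be the set of pairs $(k,0)$ with $|k|\le L$ and $\langle k\alpha^*\rangle=0$. Let $\mathcal A$ be the set of all other pairs $(k,m)$ with $|k|\le L$ and $0\le m\le L$. For $t\in I$ and $x\in D_{3\sigma}$, we put
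$$\bar u(t,x)=-\sum_{(k,m)\notin\mathcal A_0}a_{k,m}(t,x).$$
\end{notation}

We have $|\bar u|\le\eta$. By Eq.~\eqref{expansion} and item 2 of Proposition \ref{scale}, for $|n|\le Q^8$:
\begin{equation}\label{trunc}
u_n=\bar u+\sum_{(k,m)\in\mathcal A}a_{k,m}e^{in(k\alpha^*+mt)}+O(e^{-\sigma L/2}).
\end{equation}
Moreover, $\theta+\bar u=\theta'+\sum_{(k,0)\in\mathcal A_0}v_{k,0}(t)e^{ik\theta'}$, and $g_t$ translates $\theta'$ by $\alpha$. Hence, for $t\in I$ and $x\in D_{2\sigma}$:
\begin{equation}\label{realangle}
|u_1(t,x)+\bar u(t,g_tx)-\bar u(t,x)|\le CLe^{-Q}.
\end{equation}
So $\theta+\bar u$ is almost translated by $\alpha$, but it is defined for real $t$ only. We first approximate it on very small disks. Here it is essential that the models exist for \emph{all} $t\in I$, including the resonant ones.

\begin{lemma}\label{local}
For every real $t_1$ with $|t_1-t_*|\le\eps_0$, there is a holomorphic function $W_{t_1}$ on $\D(t_1,Q^{-4}/4)\times D_{3\sigma}$ such that:
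\begin{enumerate}
\item $|W_{t_1}|\le Q^{5J}$,
\item $|W_{t_1}-\bar u|\le C2^{-J}$ for all $x\in D_{3\sigma}$ and all real $t$ outside an interval of length $2e^{-\sqrt L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We say that $(k,m)\in\mathcal A$ is \emph{resonant} if $k\alpha^*+mt_1$ is congruent modulo $2\pi$ to a number $\omega$ with $|\omega|\le Q^{-2}$. By item 3 of Proposition \ref{scale}, this forces $m\ge1$. If $(k',m')$ is also resonant, with corresponding number $\omega'$, then
$$m'\omega-m\omega'\equiv(m'k-mk')\alpha^*,\qquad|m'k-mk'|<Q,\qquad|m'\omega-m\omega'|<1/Q .$$
By item 3 again, $m'\omega=m\omega'$. So there is a real $t_0$ with $|t_1-t_0|\le Q^{-2}$ such that for every resonant pair
$$k\alpha^*+mt\equiv m\tau\pmod{2\pi},\qquad\text{where }\tau=t-t_0 .$$
If there is no resonant pair, we take $t_0=t_1$. For the non-resonant pairs of $\mathcal A$, we have $\langle k\alpha^*+mt\rangle\ge Q^{-2}/2$ for real $t$ with $|t-t_1|\le Q^{-4}$.

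We take the weights of Notation \ref{weights} with $\nu=L$ and $\ell=20Q^2$. For $|t-t_1|\le Q^{-4}$ and $t\neq t_0$, we put
$$P_t(z)=\sum_np_n(t)z^n=w(z)\prod_{j=1}^J\frac{z-e^{ij\tau}}{1-e^{ij\tau}},\qquad V(t,x)=\sum_np_n(t)u_n(t,x).$$
The degree of $P_t$ is at most $Q^3$. By Lemma \ref{short}, the functions $u_n$ involved are holomorphic and bounded by 1 for $|t-t_1|\le Q^{-4}$. Since $|1-e^{ij\tau}|\ge j|\tau|/2$, we have $\sum|p_n|\le(6/|\tau|)^J$. So $V$ is holomorphic except for a possible pole of order at most $J$ at $t_0$, and $|V|\le(6/|\tau|)^J$.

For real $t$, we insert Eq.~\eqref{trunc} in the definition of $V$. Since $P_t(1)=1$, the first term gives $\bar u$. By Eq.~\eqref{filter}, the non-resonant pairs and the remainder contribute at most $Ce^{-\sigma L/2}(6/|\tau|)^J$. A resonant pair with $m\le J$ contributes 0. For a resonant pair with $m>J$, we have
$$|P_t(e^{im\tau})|\le\prod_{j=1}^J\frac{2(m-j)}{j}=2^J\binom{m-1}{J}\le2^{J+m}.$$
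As $|a_{k,m}|\le e^{-\sigma|k|}10^{-m}$, these pairs contribute at most $C(2/5)^J$ in total. We put $\tau_0=\exp(-L^{3/5})$. Since $JL^{3/5}=o(L)$, we obtain
\begin{equation}\label{V}
|V-\bar u|\le C2^{-J}\quad\text{for real $t$ with }|t-t_1|\le Q^{-4},\ |\tau|\ge\tau_0 .
\end{equation}

If $|t_0-t_1|\ge Q^{-4}/2$, we take $W_{t_1}=V$. Otherwise, we write $V=W_{t_1}+S(1/\tau)$, where $W_{t_1}$ is holomorphic and $S$ is a polynomial of degree at most $J$ with $S(0)=0$, whose coefficients depend on $x$. The function $W_{t_1}$ is the Cauchy integral of $V$ on the circle $|t-t_1|=Q^{-4}$. Hence $|W_{t_1}|\le Q^{5J}$ for $|t-t_1|\le\frac34Q^{-4}$.

It remains to see that the polar part is negligible. By Eq.~\eqref{V}, $V$ is bounded by 1 for $\tau\in[\tau_0,2\tau_0]$. So $|S|\le2Q^{5J}$ on the segment $[1/2\tau_0,1/\tau_0]$. By the Bernstein--Walsh inequality, $|S|\le C^JQ^{5J}$ on $\D(0,1/\tau_0)$. By the Schwarz lemma, for $|\tau|\ge e^{-\sqrt L}$:
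$$|S(1/\tau)|\le C^JQ^{5J}\tau_0\,e^{\sqrt L}\le2^{-J}.$$
Together with Eq.~\eqref{V}, this proves item 2.
\end{proof}

\subsection{Gluing}

\begin{prop}\label{angle}
Let $M\ge1$. For every sufficiently large $Q$ in the sequence of Proposition \ref{scale}, putting $r=M/\log Q$, we have $320r\le\eps(Q^8)$, and there is a holomorphic function $U$ on $\D(t_*,8r)\times D_{3\sigma}$ with $|U|\le4\eta$ such that $\Theta=\theta+U$ satisfies
$$|\Theta(t,g_tx)-\Theta(t,x)-\alpha|\le\exp(-Q^{1/7})\quad\text{for }|t-t_*|\le r,\ x\in D_{2\sigma}.$$
\end{prop}

\begin{proof}
The first assertion follows from item 1 of Proposition \ref{scale}. We take the weights with $\nu=L$ and $\ell=Q^7$, and we put $U^\pm=\sum w_nu_{\pm n}$. By Lemma \ref{improve}, $U^\pm$ is defined on $H^\pm(t_*,16r)\times D_{3\sigma}$ and bounded by $\eta$. By Eq.~\eqref{filter} and Eq.~\eqref{trunc}, $|U^\pm-\bar u|\le Ce^{-\sigma L/2}$ for real $t$ outside a finite union of intervals of measure at most $CL^2/Q^7\le CQ^{-6}$.

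We cover $\D(t_*,8r)$ by the half-planes $\mathcal V^\pm=\{\pm\im t>Q^{-5}\}$ and by the disks $\mathcal V_{t_1}=\D(t_1,3Q^{-5})$, for $t_1\in Q^{-5}\Z$ with $|t_1-t_*|\le9r$. We attach $U^\pm$ to $\mathcal V^\pm$ and $W_{t_1}$ to $\mathcal V_{t_1}$. We claim that these functions differ by at most $C2^{-J}$ on the overlaps, and are bounded by $3\eta$. In each case we apply Lemma \ref{two} on the half-disks $H^\pm(t_1,Q^{-4}/10)$ with $\omega=C/Q$. The loss is negligible because $J\log Q=o(Q)$.
\begin{itemize}
\item The difference $W_{t_1}-U^\pm$ is bounded by $2Q^{5J}$, and by $C2^{-J}$ on the diameter outside a set of measure $CQ^{-6}$. The points of $\mathcal V_{t_1}\cap\mathcal V^\pm$ are at distance at least $Q^{-5}$ from this set. So $|W_{t_1}-U^\pm|\le C2^{-J}$ at these points.
\item Suppose that $\mathcal V_{t_1}$ meets $\mathcal V_{t_2}$. Then $|W_{t_1}-W_{t_2}|\le C2^{-J}$ on the diameter outside two intervals of length $2e^{-\sqrt L}$. The derivatives in $t$ are at most $CQ^{4+5J}$, and $Q^{4+5J}e^{-\sqrt L}\le2^{-J}$. So the estimate holds on the whole diameter, and then on $\mathcal V_{t_1}\cap\mathcal V_{t_2}$.
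\item In the same way, $|W_{t_1}|\le2\eta$ on the whole diameter, so $|W_{t_1}|\le3\eta$ on $\mathcal V_{t_1}$.
\end{itemize}

We glue these functions with a partition of unity in $t$ whose gradients are at most $CQ^5$. We get a function $\tilde U$, holomorphic in $x$, with $|\tilde U|\le3\eta$ and $|\partial\tilde U/\partial\bar t|\le CQ^52^{-J}$. Subtracting the Cauchy transform of $\partial\tilde U/\partial\bar t$ over $\D(t_*,8r)$, we obtain a holomorphic function $U$ with $|U-\tilde U|\le CQ^52^{-J}$. In particular $|U|\le4\eta$. Moreover, $|U-\bar u|\le CQ^52^{-J}$ for real $t$ outside a set of measure $CQ^5e^{-\sqrt L}$.

By Lemma \ref{short}, the function $\mathcal E=u_1(t,x)+U(t,g_tx)-U(t,x)$ is holomorphic and bounded by 1 on $\D(t_*,8r)\times D_{2\sigma}$. By Eq.~\eqref{realangle}, it is at most $CQ^52^{-J}$ for real $t$ outside the same set. Its derivative in $t$ is at most $C\log Q$ on $\D(t_*,6r)$, so this estimate holds on the whole segment $[t_*-4r,t_*+4r]$. Lemma \ref{two} with $\omega=1/2$ gives $|\mathcal E|\le(CQ^52^{-J})^{1/2}$ for $|t-t_*|\le r$. As $J\ge cQ^{1/6}$, the result follows.
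\end{proof}

\section{Mechanism to get large bounded disks}

In this section, $M$, $Q$, $r$ and $\Theta$ are as in Proposition \ref{angle}, and $E=\exp(-Q^{1/7})$. The constants $C,c$ depend neither on $M$ nor on $Q$.

\subsection{Almost invariant disks}

We parametrize the level curves of $\Theta$ by means of the invariant area form.

\begin{notation}
Let $\xi_t=\frac{\partial\Theta}{\partial\theta}\frac{\partial}{\partial h}-\frac{\partial\Theta}{\partial h}\frac{\partial}{\partial\theta}$. Since $|U|\le4\eta\le\sigma/25$, this vector field is $1/10$-close to $\partial/\partial h$ on $D_{2\sigma}$. We put $\rho=\sigma/4$. For $x\in D_{\sigma/2}$ and $|\zeta|\le\rho$, the flow $\exp(\zeta\xi_t)(x)$ is defined and stays in $D_\sigma$. We write
$$\Phi(t,x,\zeta)=\phi\big(\exp(\zeta\xi_t)(x)\big)=\sum_{m\ge0}b_m(t,x)\zeta^m .$$
\end{notation}

We have $\|\Phi\|\le B$. Since $b_1=D\phi\cdot\xi_t$, we also have $\|b_1\|\ge c$.

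\begin{lemma}\label{leaves}
Let $|t-t_*|\le r$, $x\in D_{\sigma/4}$, $|\zeta|\le\rho$, $|n|\le\log Q$ and $n\im t\ge0$. Then $g_t^nx\in D_{\sigma/2}$, and both
$$\big\|f_t^n\Phi(t,x,\zeta)-\Phi(t,g_t^nx,e^{int}\zeta)\big\|\quad\text{and}\quad\big\|\Phi(t,x,\zeta)-f_t^{-n}\Phi(t,g_t^nx,e^{int}\zeta)\big\|$$
are at most $Q^CE$.
\end{lemma}

\begin{proof}
By Lemma \ref{improve}, $g_t^jx\in D_{\sigma/2}$ for all $j$ between 0 and $n$. We also have $|e^{ijt}\zeta|\le\rho$ for these $j$. The contraction of $d\theta\wedge dh$ with $\xi_t$ is $-d\Theta$, and $g_t^*(d\theta\wedge dh)=e^{it}d\theta\wedge dh$. By Proposition \ref{angle} and the Cauchy inequalities, it follows that
$$Dg_t\cdot\xi_t=e^{it}\,\xi_t\circ g_t+O(E)\quad\text{on }D_\sigma .$$
By Gronwall's lemma, $\|f_t\Phi(t,y,\zeta')-\Phi(t,g_ty,e^{it}\zeta')\|\le CE$ whenever $y,g_ty\in D_{\sigma/2}$ and $|\zeta'|,|e^{it}\zeta'|\le\rho$. The maps $f_t^{\pm1}$ are $C$-Lipschitz on the ball of radius $B+1$. So after $|n|$ steps in either direction the error is at most $C^{|n|}E\le Q^CE$, which is less than 1.
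\end{proof}

\subsection{Main result}

\begin{prop}\label{none}
There is no persistent family.
\end{prop}

\begin{proof}
Let $A\ge1$ be a large number. We take $M=100A\log d$, and then $Q$ large with respect to $A$. We put $m_0=\lfloor Q^{1/10}\rfloor$ and, for $x\in D_{\sigma/4}$,
$$T_x(\zeta)=\sum_{m\le m_0}b_m(t_*,x)\zeta^m .$$
We will show that one of these polynomials is bounded by $C$ on a disk of radius $ce^{A/4}$.
\smallskip

\emph{Step 1: a weak bound on a large disk.} Let $n=\lceil A/r\rceil$. Then $n\le\log Q$, $d^n\le Q^{1/50}$ and $A\le nr\le A+1$. Let $t=t_*+re^{i\varphi}$, and suppose for instance that $\im t\ge0$. The map
$$\zeta\mapsto f_t^{-n}\Phi(t,g_t^nx,e^{int}\zeta)$$
is holomorphic for $|\zeta|\le\rho e^{n\im t}$, and it is bounded there by $\exp(Cd^n)$ by Proposition \ref{classical}. By Lemma \ref{leaves}, it is $Q^CE$-close to $\Phi(t,x,\cdot)$ for $|\zeta|\le\rho$. If $\im t\le0$, we use $-n$ instead of $n$. In both cases, the Cauchy inequalities give
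$$\|b_m(t,x)\|\le\rho^{-m}\big(\exp(Cd^n-mn|\im t|)+Q^CE\big).$$
For $m\le m_0$, the second term is smaller than the first one. Hence
$$\log\|b_m(t,x)\|\le CQ^{1/50}-m\log\rho-mA|\sin\varphi| .$$
The left-hand side is subharmonic in $t$, and the mean of $|\sin\varphi|$ is $2/\pi>1/2$. So, with $R=\rho e^{A/2}$, we have $\|b_m(t_*,x)\|R^m\le\exp(CQ^{1/50})$ for $m\le m_0$. Putting $S=Q^{1/40}$, we get
\begin{equation}\label{weak}
\|T_x(\zeta)\|\le e^S\quad\text{for }|\zeta|\le R,\ x\in D_{\sigma/4}.
\end{equation}

\emph{Step 2: a uniform bound.} We write $f=f_{t_*}$ and $g=g_{t_*}$, and we fix $x\in D_{\sigma/8}$. By Eq.~\eqref{real}, its whole orbit lies in $D_{\sigma/4}$. Let $j$ be the smallest integer with $d^j\ge S$, and put
$$Y^\pm(\zeta)=f^{\pm j}\big(T_x(\zeta)\big)-T_{g^{\pm j}x}(e^{\pm ijt_*}\zeta).$$
For $|\zeta|\le\rho/2$, the polynomials $T$ are $C2^{-m_0}$-close to the corresponding maps $\Phi$. By Lemma \ref{leaves}, this gives
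$$\|Y^\pm\|\le Q^C(2^{-m_0}+E)\le e^{-m_0/2}\quad\text{for }|\zeta|\le\rho/2 .$$
By Eq.~\eqref{weak} and Proposition \ref{classical},
$$\log\|Y^\pm\|\le CS^2=CQ^{1/20}\le m_0/2\quad\text{for }|\zeta|\le R .$$
By Hadamard's three circles theorem, $\|Y^\pm\|\le1$ for $|\zeta|\le R_1$, where $R_1=\sqrt{R\rho/2}$. For such $\zeta$, Eq.~\eqref{weak} gives $\|f^{\pm j}(T_x(\zeta))\|\le1+e^S$. Hence
$$G^\pm\big(T_x(\zeta)\big)=d^{-j}G^\pm\big(f^{\pm j}(T_x(\zeta))\big)\le d^{-j}(S+C)\le2 .$$
Since $\max(G^+,G^-)=\log^+\|z\|+O(1)$, we conclude that $\|T_x\|\le C$ on $\D(0,R_1)$, with $C$ independent of $A$.

By the Cauchy inequality, $\|b_1(t_*,x)\|\le C/R_1\le Ce^{-A/4}$. For large $A$, this contradicts $\|b_1\|\ge c$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of the Main Theorem and Corollaries 1 and 2]
For integers $p,j\ge1$ and each of the two types, let $Z$ be the set of $\lambda\in\Lambda_1$ such that $f_\lambda^p$ has a model of this type and of size $1/j$. These countably many sets are closed by Lemma \ref{compact}. By Proposition \ref{exist}, they contain all the parameters with a rotation domain. So it is enough to show that each of them has empty interior in $\Lambda_1$.

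Suppose that $Z$ contains a non-empty open subset $O$ of $\Lambda_1$. Since $b$ is an open map, $b(O)$ contains an arc of the unit circle. The set of critical values of $b$ is countable, so $O$ contains a regular point of $b$. Through this point there is a holomorphic disk $t\mapsto\lambda(t)$, parametrized by a neighbourhood of a real point, such that $b(\lambda(t))^p=e^{it}$ and $\lambda(t)\in O$ for real $t$. The family $(f_{\lambda(t)}^p)$ is then persistent, which contradicts Proposition \ref{none}. The Main Theorem is proved.
\medskip

The space $\Lambda_1$ is locally compact, so the complement of a meagre set contains a dense $G_\delta$ set. For Corollary 1, we take for $\Lambda$ the space of all coefficients of the $k$ factors. It is connected, and the Jacobian is not constant on it. We conclude with item 4 of Proposition \ref{classical}. For Corollary 2, we take $\Lambda=\C^*$ with parameter $b$.
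\end{proof}

\appendix

\section{From rotation domains to models}

\begin{proof}[Proof of Proposition \ref{exist}]
Let $\Omega$ be a rotation domain, and let $\mathbb T$ be the torus given by item 4 of Proposition \ref{classical}. Replacing $f$ by an iterate, we may suppose that $f|_\Omega\in\mathbb T$. Let $b$ be the Jacobian of $f$.
\medskip

\emph{Step 1: an orbit of dimension at most one.} If $\dim\mathbb T=1$, any orbit will do. Suppose that $\dim\mathbb T=2$, so that $\Omega$ is equivariantly biholomorphic to a Reinhardt domain. The compact set $K$ is polynomially convex by item 1 of Proposition \ref{classical}, so $\Omega$ is a pseudoconvex Runge domain. By a theorem of Serre \cite{Se}, this implies $H^2(\Omega,\C)=0$. A Reinhardt domain which misses both axes is the product of a 2-torus and a connected set, so its second cohomology is not zero. Hence our Reinhardt domain meets an axis, and this gives an orbit $\Gamma$ of dimension at most one.
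\medskip

\emph{Step 2: the case of a point.} If $\Gamma$ is a point, the action of $\mathbb T$ is linearizable near $\Gamma$ by Cartan's theorem, and its linear part is diagonalizable. After a linear rescaling, we get a model of Siegel type.
\medskip

\emph{Step 3: the case of a circle.} There are a homomorphism $a:\mathbb T\to\R/2\pi\Z$ and a real analytic parametrization $\gamma:\R/2\pi\Z\to\Gamma$ such that $g(\gamma(\theta))=\gamma(\theta+a(g))$ for $g\in\mathbb T$. The map $\gamma$ extends holomorphically to a thin annulus. As $\gamma'$ does not vanish, there is a holomorphic map $n$ on this annulus with $\det(\gamma',n)=1$. Then $(\theta,h)\mapsto\gamma(\theta)+h\,n(\theta)$ is a biholomorphism near the circle. Its inverse gives a holomorphic function $\chi_0$ near $\Gamma$ with $\chi_0\circ\gamma=e^{i\theta}$. On a small invariant neighbourhood of $\Gamma$, we put
$$\chi=\int_{\mathbb T}e^{-ia(g)}\,\chi_0\circ g\;dg .$$
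Then $\chi\circ\gamma=e^{i\theta}$ and $\chi\circ f=e^{i\alpha}\chi$, where $\alpha=a(f)$.

Let $\xi$ be the vector field whose contraction with $dz_1\wedge dz_2$ is $i\,d\chi/\chi$. It is tangent to the level curves of $\chi$, and $Df\cdot\xi=b\,\xi\circ f$. We put $\phi(\theta,h)=\exp(h\xi)(\gamma(\theta))$. Then $\chi\circ\phi=e^{i\theta}$, so the contraction of $\phi^*(dz_1\wedge dz_2)$ with $\partial/\partial h$ is $-d\theta$. This means that $\phi^*(dz_1\wedge dz_2)=d\theta\wedge dh$. So $\phi$ is a local biholomorphism. It is injective on the circle, hence on $D_s$ for small $s$. Finally $f\circ\phi(\theta,h)=\phi(\theta+\alpha,bh)$, so $\phi$ is a model of ring type.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} L. Arosio and F. L\'arusson, Chaotic holomorphic automorphisms of Stein manifolds with the volume density property, \emph{J. Geom. Anal.} 29 (2019), 1744--1762.

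\bibitem{BBD} D. Barrett, E. Bedford and J. Dadok, $\mathbb T^n$-actions on holomorphically separable complex manifolds, \emph{Math. Z.} 202 (1989), 65--82.

\bibitem{B1} E. Bedford, Dynamics of polynomial diffeomorphisms of $\C^2$: foliations and laminations, arXiv:1501.01402.

\bibitem{B2} E. Bedford, Fatou components for conservative holomorphic surface automorphisms, in \emph{Geometric Complex Analysis}, Springer, 2018.

\bibitem{BS1} E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\C^2$: currents, equilibrium measure and hyperbolicity, \emph{Invent. Math.} 103 (1991), 69--99.

\bibitem{BS2} E. Bedford and J. Smillie, Polynomial diffeomorphisms of $\C^2$. II: Stable manifolds and recurrence, \emph{J. Amer. Math. Soc.} 4 (1991), 657--679.

\bibitem{Cr} H. Cremer, Zum Zentrumproblem, \emph{Math. Ann.} 98 (1928), 151--163.

\bibitem{DY} S. Das and J. A. Yorke, Super convergence of ergodic averages for quasiperiodic orbits, \emph{Nonlinearity} 31 (2018), 491--501.

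\bibitem{FS92} J. E. Forn\ae ss and N. Sibony, Complex H\'enon mappings in $\C^2$ and Fatou--Bieberbach domains, \emph{Duke Math. J.} 65 (1992), 345--380.

\bibitem{FS97} J. E. Forn\ae ss and N. Sibony, The closing lemma for holomorphic maps, \emph{Ergodic Theory Dynam. Systems} 17 (1997), 821--837.

\bibitem{FM} S. Friedland and J. Milnor, Dynamical properties of plane polynomial automorphisms, \emph{Ergodic Theory Dynam. Systems} 9 (1989), 67--99.

\bibitem{Il} Yu. S. Il'yashenko, Divergence of series reducing an analytic differential equation to linear normal form at a singular point, \emph{Funct. Anal. Appl.} 13 (1979), 227--229.

\bibitem{Kr} R. Krikorian, Existence of exotic rotation domains and Herman rings for quadratic H\'enon maps, arXiv:2511.01044.

\bibitem{Ma} R. Ma\~n\'e, On the instability of Herman rings, \emph{Invent. Math.} 81 (1985), 459--471.

\bibitem{PM} R. P\'erez-Marco, Total convergence or general divergence in small divisors, \emph{Comm. Math. Phys.} 223 (2001), 451--464.

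\bibitem{Se} J.-P. Serre, Une propri\'et\'e topologique des domaines de Runge, \emph{Proc. Amer. Math. Soc.} 6 (1955), 133--134.

\end{thebibliography}

\end{document}
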